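\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{examples}[theorem]{Examples}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{question}[theorem]{Question}

\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Cat}{\mathsf{Cat}}
\newcommand{\Topos}{\mathsf{Topos}}
\newcommand{\sSet}{\mathsf{sSet}}
\newcommand{\Graph}{\mathsf{Graph}}
\newcommand{\Loop}{\mathsf{Loop}}
\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\PSh}{\mathsf{PSh}}
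\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title{On lax epimorphisms of toposes and the number of quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Lawvere's problem of counting the quotients of a Grothendieck topos. We give a linear criterion for the quotients to form a set, and we determine all quotients of the toposes of simplicial sets and of directed graphs. We show that the topos of actions of the free monoid on two generators has a proper class of quotients, and we characterize the finite categories for which every slice of the presheaf topos has only a set of them.
\end{abstract}

\maketitle

\section{Introduction}

A geometric morphism $p:\E\to\F$ between Grothendieck toposes is \emph{connected} if its inverse image $p^*$ is fully faithful, and $\F$ is then called a \emph{quotient} of $\E$. The connected morphisms are the lax epimorphisms of the 2-category of toposes. The first of Lawvere's open problems \cite{Lawvere} asks how many quotients a topos has and, in particular, whether they may fail to form a set. We call a topos \emph{tame} if its quotients form a set, and \emph{wild} otherwise.

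Hora \cite{Hora} parameterized the hyperconnected quotients and deduced that Boolean toposes are tame. Let $M_n$ be the free monoid on $n$ generators. Hora and Kamio \cite{HK} classified the quotients of the topos of actions of $M_1$; there are continuum many. Kamio and Hora \cite{KH} then answered Lawvere's existence question by constructing wild toposes, among them the topos of actions of $M_\omega$. This leaves the problem of deciding which toposes are wild. To our knowledge, the answer was not known for $M_n$ with $2\le n<\omega$, for directed graphs, or for simplicial sets, nor was it known whether presheaves on a finite category can form a wild topos. Here we settle all these cases.

Our main tool is a necessary and sufficient condition for tameness, valid in every Grothendieck topos: each nonzero vector space object must have a nonzero subspace of bounded size in the quotient that it generates (Theorem \ref{t:linear}). It implies that the actions of any finitely generated commutative monoid form a tame topos (Theorem \ref{t:comm}). Passing to vector spaces also gives two complete classifications. The quotients of simplicial sets form a single countable chain, and all of them are hyperconnected (Theorem \ref{t:sset}). Directed graphs have continuum many quotients, and all but two of them come from actions of $M_1$ (Theorem \ref{t:graph}).

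In the opposite direction, the actions of $M_2$ form a wild topos (Theorem \ref{t:M2}). So do the presheaves on three parallel arrows, the semi-simplicial sets, and the sheaves on any manifold of dimension at least two (Corollary \ref{c:wild}). We dedicate the last section to the form of the problem that is stable under slicing, which we solve for all finite categories: every slice of the presheaf topos is tame if and only if, of any two arrows with a common codomain, one factors through the other (Theorem \ref{t:slices}).

The viewpoint of lax epimorphisms comes from the work of Lucatelli Nunes and Sousa \cite{LS}. They proved that lax epimorphisms are closed under colimits, hence stable under pushouts. From this they obtained terminal factorizations through lax epimorphisms, also in 2-categories such as $\Cat$, where the lax epimorphisms with a given domain need not form a set. We use generated quotients, which resemble these factorizations, to reduce tameness to a statement about single objects, and preimages, which can be viewed as pushouts, to carry quotients from a subtopos to the ambient topos. Our wild examples all rest on the theorem of Kamio and Hora, which we do not reprove.

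For toposes we refer to \cite{Elephant}, for presentability to \cite{AR}, and for the Dold--Kan correspondence to \cite[Section 8.4]{Weibel}. All toposes are Grothendieck toposes. We write $\PSh(\C)$ for the presheaves on a small category $\C$, and we regard monoids as categories with one object.

\section{Lax epimorphisms of toposes}

In this section we describe tameness in terms of the quotients generated by single objects. We then show that it passes to subtoposes, and obtain the wild examples.

\begin{definition}
A 1-cell $p:A\to B$ of a 2-category $\mathbb{A}$ is a \emph{lax epimorphism} if $\mathbb{A}(p,C)$ is fully faithful for every object $C$.
\end{definition}

\begin{remark}
Let $\Topos$ be the 2-category of toposes, geometric morphisms and natural transformations between inverse images. The functor $\Topos(p,\G)$ is composition with $p^*$, so it is fully faithful whenever $p^*$ is. If $\G$ is the object classifier, it is equivalent to $p^*$ itself. Thus the lax epimorphisms of $\Topos$ are the connected morphisms.
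\end{remark}

\begin{definition}[cf.\ \cite{HK}]
A \emph{prequotient} of a topos $\E$ is a replete full subcategory closed under finite limits and small colimits. It is a \emph{quotient} if it has a separating set. We write $\gen{\X}$ for the least prequotient containing a set $\X$ of objects.
\end{definition}

By Giraud's theorem, the quotients of $\E$ are the essential images of the functors $p^*$ for the connected morphisms $p$ with domain $\E$.

\begin{remark}\label{r:closure}
A prequotient $\F$ contains the image of every morphism between its objects, since that image is the coequalizer of the kernel pair. In particular, it is closed under retracts. It is closed under complemented subobjects, which are pullbacks of an injection $1\to 1+1$. If every object of $\F$ is covered by objects from a set $\X\subseteq\F$, then every object of $\F$ is a coequalizer of morphisms between coproducts of such objects, and so $\F=\gen{\X}$.
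\end{remark}

\begin{notation}
Fix a small site $(\C,J)$ for $\E$, and let $|\C|$ be the number of arrows of $\C$. A presheaf is \emph{$\kappa$-small} if it has at most $\kappa$ elements. An infinite cardinal $\kappa\geq|\C|$ is \emph{admissible} if sheafification preserves $\kappa$-smallness. This holds whenever $\kappa^{|\C|}=\kappa$, so there are arbitrarily large admissible cardinals. For a presheaf topos, every infinite $\kappa\ge|\C|$ is admissible.

Let $\kappa$ be admissible. The $\kappa$-small objects of $\E$ form a set up to isomorphism. They are closed under subobjects, epimorphic images, finite limits, and colimits of size at most $\kappa$. Moreover, $\kappa^+$-filtered colimits of sheaves are computed pointwise, so $\kappa$-small objects are $\kappa^+$-presentable.
\end{notation}

The next fact is standard.

\begin{proposition}\label{p:generated}
For every set $\X$ of objects of $\E$, the prequotient $\gen{\X}$ is a quotient.
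\end{proposition}

\begin{proof}
Choose an admissible $\kappa$ such that the objects in $\X$ are $\kappa$-small. Let $\G$ be the closure of $\X$ under finite limits and colimits of size at most $\kappa$. It is essentially small and consists of $\kappa^+$-presentable objects. Hence the free completion of $\G$ under $\kappa^+$-filtered colimits embeds fully in $\E$, and the embedding preserves colimits. It also preserves finite limits, because a pair of objects or of parallel arrows in the completion is a $\kappa^+$-filtered colimit of such pairs in $\G$. Its essential image is therefore $\gen{\X}$, and $\G$ is separating in it.
\end{proof}

\begin{remark}
Given $f:\E\to\G$, let $\X$ be the image under $f^*$ of a separating set of $\G$. Then $\E\to\gen{\X}\to\G$ is the terminal factorization of $f$ through a lax epimorphism. This is the counterpart in $\Topos$ of the factorization of \cite[Section 3]{LS}. The quotient $\gen{X}$ generated by an object $X$ arises in this way from the morphism classifying $X$.
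\end{remark}

\begin{proposition}\label{p:tame}
For a topos $\E$, the following conditions are equivalent.
\begin{enumerate}[(a)]
\item $\E$ is tame.
\item There is an admissible $\kappa$ such that every object $X$ is the union of those of its $\kappa$-small subobjects which lie in $\gen{X}$.
\item There is an admissible $\kappa$ such that every prequotient is generated by its $\kappa$-small objects.
\end{enumerate}
In particular, all prequotients of a tame topos are quotients.
\end{proposition}

\begin{proof}
(a) $\Rightarrow$ (b). Choose a separating set in each quotient, and an admissible $\kappa$ for which all the chosen objects are $\kappa$-small. By Proposition \ref{p:generated}, $X$ is covered by the chosen objects of $\gen{X}$. Their images in $X$ are $\kappa$-small and lie in $\gen{X}$.

(b) $\Rightarrow$ (c). If $X$ belongs to a prequotient $\F$, then $\gen{X}\subseteq\F$. So $X$ is covered by $\kappa$-small objects of $\F$, and Remark \ref{r:closure} applies.

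(c) $\Rightarrow$ (a). Up to isomorphism, there is only a set of $\kappa$-small objects.
\end{proof}

Thus tameness does not depend on whether we count quotients, prequotients, or anything in between. A \emph{subquotient} of $\E$ is a topos obtained from $\E$ by passing finitely many times to a subtopos or to a quotient.

\begin{proposition}\label{p:subquotient}
Every subquotient of a tame topos is tame.
\end{proposition}

\begin{proof}
A quotient of a quotient of $\E$ is a quotient of $\E$. Now let $i:\E'\to\E$ be a subtopos. For a quotient $\F'$ of $\E'$, put
\[
\F=\{X\in\E\mid i^*X\in\F'\}.
\]
This describes the pushout of the lax epimorphism $\E'\to\F'$ along $i$. Since $i^*$ preserves finite limits and colimits, $\F$ is a prequotient of $\E$. Since $i^*$ is essentially surjective, $\F$ determines $\F'$. By Proposition \ref{p:tame}, if $\E$ is tame there is only a set of possibilities for $\F$, and hence for $\F'$.
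\end{proof}

\begin{examples}\label{e:subquotients}
\begin{enumerate}
\item If $\C\to\D$ is a lax epimorphism in $\Cat$, then restriction exhibits $\PSh(\D)$ as a quotient of $\PSh(\C)$; see \cite{AEBSV} and \cite[Section 5]{LS}. We only need two elementary cases: localizations, and full functors that are surjective on objects.
\item If $\D$ is a full subcategory of $\C$, or of its idempotent completion, then $\PSh(\D)$ is a subtopos of $\PSh(\C)$. In particular, for an idempotent $\tau$ of a monoid $M$, the topos $\PSh(\tau M\tau)$ is a subtopos of $\PSh(M)$.
\end{enumerate}
\end{examples}

\begin{theorem}[Kamio and Hora \cite{KH}]\label{t:KH}
The topos $\PSh(M_\omega)$ of actions of the free monoid on countably infinitely many generators has a proper class of quotients.
\end{theorem}

The reduction to two generators is in the spirit of Evans's embedding theorem for semigroups \cite{Evans}.

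\begin{theorem}\label{t:M2}
The topos $\PSh(M_2)$ is wild, and so is every topos having it as a subquotient.
\end{theorem}

\begin{proof}
Let $M$ be the monoid generated by $\sigma$ and $\tau$, subject to $\tau^2=\tau$. Then $\PSh(M)$ is a quotient of $\PSh(M_2)$. The elements of $\tau M\tau$ have unique normal forms
\[
\tau\sigma^{n_1}\tau\sigma^{n_2}\tau\cdots\sigma^{n_r}\tau\qquad(r\ge0,\ n_i\geq1).
\]
So $\tau M\tau$ is free on the elements $\tau\sigma^n\tau$ with $n\ge1$. By Examples \ref{e:subquotients}, $\PSh(M_\omega)$ is a subquotient of $\PSh(M_2)$. Now apply Theorem \ref{t:KH} and Proposition \ref{p:subquotient}.
\end{proof}

\begin{corollary}\label{c:wild}
The following toposes have $\PSh(M_2)$ as a subquotient, and hence are wild.
\begin{enumerate}
\item Presheaves on the free category on a finite connected quiver with more arrows than vertices; for instance, on $n\geq3$ parallel arrows.
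\item Semi-simplicial sets, and their $n$-truncations for $n\geq2$.
\item Sheaves on a space containing the graph $\Theta$ with two vertices joined by three edges; for instance, on a nonempty manifold of dimension at least two.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Inverting the arrows of a spanning tree gives a category equivalent to the free monoid on the remaining arrows. At least two arrows remain, so this monoid maps onto $M_2$.

(2) In the category of nonempty finite ordinals and injective monotone maps, the full subcategory on $[0]$ and $[2]$ consists of three parallel arrows.

(3) Sheaves on the subspace $\Theta$ form a subtopos. In it, the sheaves that are constant on each open edge form a prequotient. Such a sheaf amounts to five sets and six maps, one from the stalk at each vertex to the stalk on each edge. So this prequotient is a topos of the form (1).
\end{proof}

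\section{The linear criterion}

We now show that tameness can be tested on vector spaces. The gain is that it suffices to find one nonzero small subobject, whereas Proposition \ref{p:tame} asks for a whole cover.

Throughout the section $k$ is a field, and a \emph{module} is a $k$-vector space object of $\E$. We write $k[X]$ for the free module on an object $X$. For a prequotient $\F$, let $\Mod(\F)$ be the full subcategory of modules whose underlying object lies in $\F$.

\begin{lemma}\label{l:mod}
The category $\Mod(\F)$ is closed under kernels, cokernels and direct sums in the category of all modules. It contains $k[X]$ for every $X\in\F$, and the unit $X\to k[X]$ is a monomorphism.
\end{lemma}

\begin{proof}
On underlying objects, a kernel is an equalizer and a direct sum is a filtered colimit of finite products. The cokernel of $f:M\to N$ is the coequalizer of the maps $M\times N\rightrightarrows N$ sending $(m,n)$ to $n$ and to $f(m)+n$. The inclusion of $\gen{X}$ in $\E$ is an inverse image functor by Proposition \ref{p:generated}, so it preserves free modules. Finally, the unit is monic for presheaves, and sheafification preserves monomorphisms.
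\end{proof}

Consequently, $\Mod(\F)$ is closed under all colimits and finite limits, under images, and under direct summands.

\begin{theorem}\label{t:linear}
For a topos $\E$ and a field $k$, the following conditions are equivalent.
\begin{enumerate}[(a)]
\item $\E$ is tame.
\item There is an admissible $\kappa\geq|k|$ such that every nonzero module $N$ has a nonzero $\kappa$-small submodule lying in $\gen{N}$.
\end{enumerate}
For $\kappa$ as in {\rm(b)}, every prequotient is generated by its $\kappa$-small objects.
\end{theorem}

\begin{proof}
(a) $\Rightarrow$ (b). Take $\kappa\ge|k|$ as in Proposition \ref{p:tame}(b). Some $\kappa$-small subobject $Y$ of $N$ lies in $\gen{N}$ and is not contained in $0$. The image of $k[Y]\to N$ is the required submodule.

(b) $\Rightarrow$ (a). Let $X$ be an object, and put $\F=\gen{X}$ and $N=k[X]$. Let $\mathcal{S}$ be the set of $\kappa$-small submodules of $N$ that lie in $\Mod(\F)$, and let $T$ be their sum. By Lemma \ref{l:mod}, $T$ lies in $\Mod(\F)$, and $\mathcal{S}$ is closed under sums of at most $\kappa$ members. Hence $\mathcal S$ is $\kappa^+$-directed, and every $\kappa$-small submodule of $T$ is contained in a member of $\mathcal{S}$.

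We claim that $T=N$. Suppose not. Then $N/T$ is a nonzero object of $\Mod(\F)$, so by (b) it has a nonzero $\kappa$-small submodule $L$ in $\Mod(\F)$. The preimage $N_1$ of $L$ in $N$ lies in $\Mod(\F)$. It is the $\kappa^+$-directed union of its $\kappa$-small submodules, so one of these, say $N_0$, maps onto $L$. Choose $T_0\in\mathcal{S}$ containing $N_0\cap T$, and put $N_2=N_0+T_0$. Then $N_2$ is $\kappa$-small, and
\[
N_2+T=N_1,\qquad N_2\cap T=T_0 .
\]
It follows that $N_1/N_2\cong T/T_0$, which lies in $\Mod(\F)$. Since $\Mod(\F)$ is full, it contains the kernel $N_2$ of $N_1\to N_1/N_2$. Thus $N_2\in\mathcal{S}$, and so $N_2\subseteq T$. This is impossible, because $N_2$ maps onto $L\neq0$.

Therefore $k[X]$ is the directed union of the members $S$ of $\mathcal{S}$. Pulling back along the monomorphism $X\to k[X]$, we see that $X$ is the union of the subobjects $X\cap S$. These are $\kappa$-small and lie in $\F$. Proposition \ref{p:tame} and its proof give (a) and the last assertion.
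\end{proof}

\begin{examples}\label{e:tame}
Condition (b) holds if every nonzero module has a nonzero $\kappa$-small direct summand. This covers the following cases.
\begin{enumerate}
\item Let $\C$ be a finite category whose category algebra has finite representation type over some field. Every module over such an algebra is a direct sum of finite-dimensional ones \cite{RT}, so $\PSh(\C)$ is tame. By Gabriel's theorem \cite{Gabriel}, this includes the free categories on Dynkin quivers.
\item The topos of trees, that is, of sequences $X_0\leftarrow X_1\leftarrow\cdots$, is tame. Indeed, let $N\neq0$ be a module. If all its maps are surjective, splitting them shows that $N$ is a direct sum of sequences of spaces of dimension at most one. Suppose that $N_{n+1}\to N_n$ is not surjective. By the decomposition of representations of type $A$, the truncation $N_0\leftarrow\cdots\leftarrow N_{n+1}$ has a nonzero finite-dimensional summand vanishing in degree $n+1$. Extended by zeros, it is a summand of $N$.
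\end{enumerate}
\end{examples}

The next application does not need small summands.

\begin{theorem}\label{t:comm}
For every finitely generated commutative monoid $M$, the topos $\PSh(M)$ is tame, and each of its prequotients is generated by countable $M$-sets.
\end{theorem}

\begin{proof}
Take $k=\mathbb{F}_2$ and $\kappa=\aleph_0$. The modules in $\PSh(M)$ are the modules over the monoid algebra $R=k[M]$, which is countable, commutative and noetherian. Let $N\neq0$ be a module, and put $\F=\gen{N}$.

Choose $x\neq0$ in $N$ whose annihilator $\mathfrak{p}$ is maximal among the annihilators of nonzero elements. Then $\mathfrak{p}$ is prime; let $f_1,\dots,f_r$ generate it. The submodule $N'=\{y\in N\mid\mathfrak{p}y=0\}$ is the kernel of the $R$-linear map $(f_1,\dots,f_r):N\to N^r$, so it lies in $\Mod(\F)$. The localization $N'_{\mathfrak{p}}$ is a filtered colimit of copies of $N'$, so it lies in $\Mod(\F)$ too.

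By maximality, every nonzero element of $N'$ has annihilator $\mathfrak{p}$. Thus $N'$ embeds in $N'_{\mathfrak{p}}$, which is a vector space over the fraction field $K$ of $R/\mathfrak{p}$. The line $Kx$ is a direct summand of $N'_{\mathfrak{p}}$. Hence $N'\cap Kx$ is a nonzero countable submodule of $N$ lying in $\Mod(\F)$, and Theorem \ref{t:linear} applies.
\end{proof}

\begin{corollary}
Let $M$ be presented by finitely many generators and by relations $ab=ba$ for some pairs of generators. Then $\PSh(M)$ is tame if and only if $M$ is commutative. In particular, $\PSh(M_n)$ is tame if and only if $n\le1$.
\end{corollary}

\begin{proof}
If two generators do not commute, sending the others to $1$ maps $M$ onto $M_2$. Apply Theorems \ref{t:M2} and \ref{t:comm}.
\end{proof}

\section{The quotients of $\sSet$ and of $\Graph$}

For simplicial sets and for directed graphs, free modules determine the quotients completely. In this section $k=\mathbb{F}_2$.

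We start with the topos $\sSet$ of simplicial sets.

\begin{notation}
Put $\Q_0=\sSet$. For $n\geq1$, let $\Q_n$ consist of those $X$ for which every map $\Delta^m\to X$ is constant on the $(n-1)$-skeleton of $\Delta^m$. Thus $X\in\Q_1$ means that every edge of $X$ is a loop. For $n\ge2$, the condition $X\in\Q_n$ means that $X$ has no nondegenerate simplices in dimensions $1,\dots,n-1$. The intersection $\Q_\infty$ of all the $\Q_n$ consists of the discrete simplicial sets.

Put $B^m_0=\Delta^m$. For $n\geq1$, let $B^m_n$ be $\Delta^m$ with its $(n-1)$-skeleton collapsed to a point $*$.
\end{notation}

Each $\Q_n$ is closed under subobjects, finite products, coproducts and epimorphic images. It is therefore a prequotient, and by Remark \ref{r:closure} it is generated by the objects $B^m_n$ with $m\geq0$. The inclusions $\Q_{n+1}\subseteq\Q_n$ are strict, as witnessed by $\Delta^1$ for $n=0$ and by $B^n_n$ for $n\geq1$.

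\begin{lemma}\label{l:embed}
If $X\in\Q_n\setminus\Q_{n+1}$, then every $B^m_n$ embeds in a finite power of $X$.
\end{lemma}

\begin{proof}
If $n=0$, an edge with distinct endpoints gives an embedding $\Delta^1\to X$, and $\Delta^m$ embeds in $(\Delta^1)^m$.

Let $n\geq1$. Then $X$ has a nondegenerate $n$-simplex with constant boundary. By the Eilenberg--Zilber lemma, it gives an embedding $B^n_n\to X$. For $m<n$ the object $B^m_n$ is a point. For $m\ge n$, we show that the maps $B^m_n\to B^n_n$ induced by the monotone surjections $\sigma:[m]\to[n]$ are jointly monic.

The $l$-simplices of $B^m_n$ are $*$ and the monotone maps $\alpha:[l]\to[m]$ with at least $n+1$ values. The map induced by $\sigma$ sends $\alpha$ to $\sigma\alpha$ if this is surjective, and to $*$ otherwise. A surjection $\sigma$ is given by choosing $n$ \emph{cuts} among the $m$ gaps between consecutive elements of $[m]$. Say that $\sigma$ is \emph{adapted} to $\alpha$ if its cuts lie in $n$ different intervals between consecutive values of $\alpha$. Then $\sigma\alpha$ is surjective. Adapted surjections exist, so $\alpha$ is separated from $*$.

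Now let $\alpha$ and $\beta$ be two $l$-simplices different from $*$, with $\alpha(i)<\beta(i)$ for some $i$. If $\alpha(i)$ is not the largest value of $\alpha$, choose $\sigma$ adapted to $\alpha$ with a cut just above $\alpha(i)$. Then $\sigma\alpha(i)<\sigma\beta(i)$, so $\sigma$ separates $\alpha$ from $\beta$. If $\beta(i)$ is not the least value of $\beta$, we argue symmetrically. In the remaining case, all values of $\alpha$ lie below all values of $\beta$. Then any $\sigma$ adapted to $\alpha$ makes $\sigma\beta$ constant, and so sends $\beta$ to $*$.
\end{proof}

\begin{theorem}\label{t:sset}
The prequotients of $\sSet$ are precisely
\[
\sSet=\Q_0\supsetneq\Q_1\supsetneq\Q_2\supsetneq\cdots\supsetneq\Q_\infty .
\]
In particular, $\sSet$ has countably many quotients, and all of them are hyperconnected, that is, closed under subobjects.
\end{theorem}

\begin{proof}
Every prequotient contains $\Q_\infty$. Let $\F\neq\Q_\infty$ be a prequotient, let $n$ be the largest integer with $\F\subseteq\Q_n$, and choose $X\in\F\setminus\Q_{n+1}$. We prove that $\F=\Q_n$.

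Write $C(Y)$ for the normalized chain complex of $k[Y]$; it has the nondegenerate simplices of $Y$ as a basis. For $j\geq0$, let $D_j$ be the complex $k\xrightarrow{1}k$ in degrees $j+1$ and $j$. Let $L_j$ be the simplicial module corresponding to $D_j$ under the Dold--Kan equivalence.

\medskip\noindent
(1) \emph{$L_j\in\F$ for every $j\geq n$.} The $j$-dimensional faces of the top simplex of $B^{j+1}_n$ are nondegenerate and distinct, so its boundary in $C(B^{j+1}_n)$ is nonzero. By Lemma \ref{l:embed}, the differential $C_{j+1}(X^r)\to C_j(X^r)$ is nonzero for some $r$. A complex of vector spaces with this property has $D_j$ as a direct summand. Hence $L_j$ is a direct summand of $k[X^r]$, and lies in $\F$ by Lemma \ref{l:mod}.

Since $L_j$ vanishes in degrees below $j$, the product $L=\prod_{j\geq n}L_j$ coincides with the direct sum. So $L\in\F$ as well.

\medskip\noindent
(2) \emph{$\F$ is closed under subobjects.} Let $Z\subseteq Y$ with $Y\in\F$. If $n\geq1$, every component of $Y$ has a single vertex. Replacing $Y$ by the complemented subobject formed by the components that meet $Z$, we may then assume that $Z$ contains all vertices of $Y$. Thus, for every $n$, the nondegenerate simplices of $Y$ outside $Z$ have dimension at least $n$.

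Simplicial maps $Y\to L_j$ correspond to chain maps $C(Y)\to D_j$, and these correspond to arbitrary linear forms on $C_j(Y)$. By naturality, the map corresponding to a form $\varphi_j$ sends a simplex $y$ to $0$ if and only if $\varphi_j$ vanishes on all nondegenerate $j$-dimensional faces of $y$. Let $\varphi_j$ take the value $1$ on the nondegenerate $j$-simplices outside $Z$, and the value $0$ on those in $Z$. These forms define a map $\varphi:Y\to L$, which vanishes on $Z$.

A simplex $y\notin Z$ is a degeneracy of a nondegenerate simplex $y'\notin Z$, possibly $y$ itself. This $y'$ is a face of $y$ of dimension at least $n$, so $\varphi(y)\neq0$. Hence $Z$ is the equalizer of $\varphi$ and $0$, and lies in $\F$.

\medskip\noindent
(3) By (2) and Lemma \ref{l:embed}, $\F$ contains every $B^m_n$. These objects generate $\Q_n$, so $\F=\Q_n$.
\end{proof}

\begin{remark}
Lawvere also asked whether quotients can be parameterized internally \cite{Lawvere}. Hora's parameterization \cite{Hora} applies to the hyperconnected quotients, so by Theorem \ref{t:sset} it accounts for all quotients of $\sSet$.
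\end{remark}

We turn to the topos $\Graph$ of directed graphs $s,t:X_E\rightrightarrows X_V$, where loops and parallel edges are allowed. Let $\Loop$ be the quotient of graphs with $s=t$. Let $\G_s$ and $\G_t$ be the quotients of graphs in which $s$, respectively $t$, is bijective. Each of the last two is equivalent to $\PSh(M_1)$. Hora and Kamio \cite{HK} proved that the prequotients of $\PSh(M_1)$ correspond bijectively to the ideals of the poset $(\mathbb{N},\le)\times(\mathbb{N},\mid\,)$, of which there are $2^{\aleph_0}$.

\begin{theorem}\label{t:graph}
The prequotients of $\Graph$ are precisely $\Graph$, $\Loop$, and the prequotients of $\G_s$ and of $\G_t$. In particular, $\Graph$ has exactly $2^{\aleph_0}$ quotients.
\end{theorem}

\begin{proof}
Let $\F$ be a prequotient. Denote by $V$ the graph with one vertex and no edges, and by $B$ the graph with one vertex and two loops. The terminal graph $1$ has one vertex and one loop. The graph $V$ is the equalizer of the two maps $1\to B$, and $B$ is the pushout $1+_V1$. So $\F$ contains both $V$ and $B$, or neither.

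\medskip\noindent
(1) \emph{If $V,B\in\F$, then $\F$ is $\Graph$ or $\Loop$.} For $Y\in\F$, every subgraph containing all vertices is the pullback of $1\to B$ along some map $Y\to B$. Deleting isolated vertices gives a complemented subobject. So $\F$ is closed under subobjects. If some graph in $\F$ has an edge that is not a loop, then $\F$ contains both representables, and $\F=\Graph$. Otherwise $\F\subseteq\Loop$, and equality holds because $V$ and $1$ generate $\Loop$.

\medskip
From now on, assume that $\F$ contains neither $V$ nor $B$.

\medskip\noindent
(2) \emph{One of $s$ and $t$ is surjective on all graphs in $\F$.} Otherwise there are $X,Y\in\F$, a vertex $x$ of $X$ with no outgoing edge, and a vertex $y$ of $Y$ with no incoming edge. Then $(x,y)$ is isolated in $X\times Y$, so $V\in\F$.

\medskip\noindent
(3) \emph{One of $s$ and $t$ is injective on all graphs in $\F$.} Otherwise there are $X,Y\in\F$, edges $e\neq e'$ of $X$ with the same source, and edges $f\neq f'$ of $Y$ with the same target. The edge
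\[
w=(e,f)+(e,f')+(e',f)+(e',f')
\]
of $k[X\times Y]$ is nonzero, and $sw=tw=0$. Choose a linear form $\lambda$ on edges with $\lambda(w)=1$. Sending every vertex to $0$ and every edge $z$ to $\lambda(z)w$ defines an endomorphism of $k[X\times Y]$. Its image is isomorphic to $B$, so $B\in\F$ by Lemma \ref{l:mod}.

\medskip\noindent
(4) \emph{$\F$ is contained in $\G_s$ or in $\G_t$.} Suppose not. By (2) and symmetry, we may assume that $s$ is surjective on all graphs in $\F$. As $\F\not\subseteq\G_s$, step (3) shows that $t$ is injective on all of them. As $\F\not\subseteq\G_t$, some $X\in\F$ has a vertex $x$ with no incoming edge.

Since $t$ is injective, the component of $x$ is a tree with all edges directed away from $x$. The distance from $x$ maps this tree to the ray $R=(0\to1\to2\to\cdots)$. This map has a section, because $s$ is surjective. Hence $R\in\F$. But the pushout of the shift $R\to R$, $i\mapsto i+1$, along itself has two edges with the same target. This contradicts the injectivity of $t$.
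\end{proof}

Together with Corollary \ref{c:wild} and Examples \ref{e:tame}(1), this gives two sharp thresholds.

\begin{corollary}
Presheaves on $n$ parallel arrows form a tame topos if and only if $n\leq2$. The topos of $n$-truncated semi-simplicial sets is tame if and only if $n\leq1$.
\end{corollary}

\section{Lax epimorphisms out of slices}

Tameness is not inherited by slices. In this section we determine the finite categories whose presheaf topos remains tame after slicing, and show that $\PSh(M_2)$ is the only obstruction.

\begin{theorem}\label{t:slices}
For a small category $\C$, consider the following conditions.
\begin{enumerate}[(a)]
\item Every slice of $\PSh(\C)$ is tame.
\item No slice of $\PSh(\C)$ has $\PSh(M_2)$ as a subquotient.
\item Of any two arrows of $\C$ with a common codomain, one factors through the other.
\end{enumerate}
We have {\rm(a)} $\Rightarrow$ {\rm(b)} $\Rightarrow$ {\rm(c)}. The three conditions are equivalent whenever $\C$ is finite.
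\end{theorem}

\begin{proof}
(a) $\Rightarrow$ (b). This is Theorem \ref{t:M2}.

\medskip
(b) $\Rightarrow$ (c). Suppose that neither of $u:a\to c$ and $v:b\to c$ factors through the other, and let $U$ be the sieve they generate. Neither arrow is a split epimorphism, so $1_c\notin U$. Let $Z$ be obtained by gluing three copies of $\C(-,c)$ along $U$, and let $z_1,z_2,z_3\in Z(c)$ be the three copies of $1_c$.

The slice $\PSh(\C)/Z$ is the topos of presheaves on the category of elements of $Z$. Let $\D$ be the full subcategory of that category on $u,v,z_1,z_2,z_3$. There is an arrow from $w$ to $w'$ in $\D$ exactly when $w$ lies in the subpresheaf generated by $w'$. Hence the poset reflection $P$ of $\D$ has five elements, and its only strict relations are $u<z_i$ and $v<z_i$. The functor $\D\to P$ is full and bijective on objects, so $\PSh(P)$ is a subquotient of $\PSh(\C)/Z$ by Examples \ref{e:subquotients}. Finally, $P$ is free on a connected quiver with five vertices and six arrows. By Corollary \ref{c:wild}(1), condition (b) fails.

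\medskip
(c) $\Rightarrow$ (a), for $\C$ finite. Fix a presheaf $Z$, and put $\kappa_0=\max(\aleph_0,|Z|)$ and $\kappa_{h+1}=2^{\kappa_h}$, where $|Z|$ is the number of elements of $Z$. Let $X\to Z$ be an object of the slice. We show that every element of $X$ lies in a $\kappa_{|\C|}$-small retract of $X$ over $Z$. By Remark \ref{r:closure} and Proposition \ref{p:tame}, this suffices.

Call a subpresheaf of $X$ \emph{cyclic} if it is generated by one element. By (c), the sieves on any object of $\C$ form a finite chain. So the subobjects of a cyclic subpresheaf form a finite chain, and the nonempty ones are again cyclic. Thus the cyclic subpresheaves, together with $\emptyset$, form a tree under inclusion, of height at most $|\C|$. For a node $A$, let $h(A)$ be the height of the tree above $A$, and let $X_A$ be the union of the nodes containing $A$. In particular, $X_\emptyset=X$.

If $B$ and $B'$ are distinct children of $A$, then
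\begin{equation}\label{eq:children}
X_B\cap X_{B'}=A .
\end{equation}
Indeed, let $D$ be generated by an element of the intersection. Then $D$ and $B$ lie in a common node, so they are comparable. If $B\subseteq D$, then $B$ and $B'$ lie in a common node, since $D$ and $B'$ do; this is impossible for distinct children. So $D\subsetneq B$, which gives $D\subseteq A$.

We now prove the following by induction on $h(A)$, folding isomorphic branches onto each other: $X_A$ retracts over $Z$ onto a $\kappa_{h(A)}$-small subobject that contains $A$ and any one prescribed element $x$ of $X_A$.

If $h(A)=0$, then $X_A=A$ is finite. Let $h(A)=h+1$. By \eqref{eq:children}, $X_A$ is the wide pushout under $A$ of the $X_B$, where $B$ ranges over the children of $A$. By induction, each $X_B$ retracts over $Z$ onto a $\kappa_h$-small subobject $X'_B\supseteq B$, and we may arrange that $x\in X'_{B_0}$ for one child $B_0$. As objects under $A$ and over $Z$, the $X'_B$ fall into at most $2^{\kappa_h}$ isomorphism classes. Choose one of them in each class, including $X'_{B_0}$.

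Compose each retraction $X_B\to X'_B$ with an isomorphism, under $A$ and over $Z$, onto the chosen member of its class, using the identity for the chosen members themselves. These maps agree on $A$. They therefore glue to a retraction of $X_A$ onto the union of the chosen members, which is $\kappa_{h+1}$-small and contains $A$ and $x$. The case $A=\emptyset$ completes the proof.
\end{proof}

\begin{remark}
Condition (c) says that $\PSh(\C)$ satisfies the strong De Morgan law $(p\Rightarrow q)\vee(q\Rightarrow p)$; see \cite{DeMorgan}. It fails for the usual sites of $\sSet$ and $\Graph$, as the two endpoints of an edge show. So these tame toposes have wild slices.
\end{remark}

Theorem \ref{t:linear} characterizes tameness in general, but it does not provide an explicit list of the tame toposes. In particular, our results leave the following open.

\begin{question}
Does every wild topos of presheaves on a finite category have $\PSh(M_2)$ as a subquotient? Are the object classifier and the topos of sheaves on the real line tame?
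\end{question}

\begin{thebibliography}{99}

\bibitem{AEBSV} J. Ad\'amek, R. El Bashir, M. Sobral and J. Velebil, On functors which are lax epimorphisms, \emph{Theory Appl. Categ.} 8 (2001), 509--521.

\bibitem{AR} J. Ad\'amek and J. Rosick\'y, \emph{Locally Presentable and Accessible Categories}, Cambridge University Press, 1994.

\bibitem{Evans} T. Evans, Embedding theorems for multiplicative systems and projective geometries, \emph{Proc. Amer. Math. Soc.} 3 (1952), 614--620.

\bibitem{Gabriel} P. Gabriel, Unzerlegbare Darstellungen I, \emph{Manuscripta Math.} 6 (1972), 71--103.

\bibitem{Hora} R. Hora, Internal parameterization of hyperconnected quotients, \emph{Theory Appl. Categ.} 42 (2024).

\bibitem{HK} R. Hora and Y. Kamio, Quotient toposes of discrete dynamical systems, \emph{J. Pure Appl. Algebra} 228 (2024); arXiv:2310.02647.

\bibitem{DeMorgan} P. T. Johnstone, Conditions related to De Morgan's law, in \emph{Applications of Sheaves}, Lecture Notes in Math. 753, Springer, 1979, 479--491.

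\bibitem{Elephant} P. T. Johnstone, \emph{Sketches of an Elephant: A Topos Theory Compendium}, Oxford University Press, 2002.

\bibitem{KH} Y. Kamio and R. Hora, Solution to Lawvere's first problem: a Grothendieck topos that has proper class many quotient topoi, arXiv:2407.17105.

\bibitem{Lawvere} F. W. Lawvere, Open problems in topos theory, 4 April 2009; available from the Lawvere Archives.

\bibitem{LS} F. Lucatelli Nunes and L. Sousa, On lax epimorphisms and the associated factorization, \emph{J. Pure Appl. Algebra} 226 (2022), 107126.

\bibitem{RT} C. M. Ringel and H. Tachikawa, QF-3 rings, \emph{J. Reine Angew. Math.} 272 (1975), 49--72.

\bibitem{Weibel} C. A. Weibel, \emph{An Introduction to Homological Algebra}, Cambridge University Press, 1994.

\end{thebibliography}

\end{document}
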